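\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\A{\mathcal{A}}
\def\RR{\mathcal{R}}
\def\one{\mathbf{1}}
\def\BMO{\operatorname{BMO}}
\def\CMO{\operatorname{CMO}}
\def\Car{\operatorname{Car}}
\def\op{\operatorname{op}}

\begin{document}

\title{A characterization of compactness on product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 42B35, 47B07}
\keywords{Bi-parameter singular integrals, $T1$ theorem, multilinear theory, weighted compactness, mixed paraproducts}

\begin{abstract}
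We characterize the compact multilinear bi-parameter Calder\'on--Zygmund operators. Such an operator $T$ is compact for one, equivalently for every, admissible choice of exponents and multiple weights if and only if two conditions hold. Its action on bounded tensor products supported in a rectangle $R$ must be $o(|R|)$ as $R$ tends to infinity, and the functions $T^{j*}(1,\dots,1)$ must lie in product $\mathrm{CMO}$. No extra decay of the kernels is assumed, and no $\mathrm{CMO}$ condition is imposed on the partial adjoints. This improves the sufficient conditions of Cao and Yabuta. It is new also for linear operators, for which Stockdale and Waters characterized the simultaneous compactness of $T$ and its partial adjoint. The main tool is an interpolation inequality for mixed paraproducts. A counterexample shows that the characterization does not extend to all bounded singular integrals.
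\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and the main results}
This paper asks when a Calder\'on--Zygmund operator on $\R^{n_1}\times\R^{n_2}$ is compact. Three observations describe where the question stands.
\begin{itemize}
\item Cao and Yabuta \cite[Theorem 1.1]{CY} proved weighted compactness of an $m$-linear bi-parameter singular integral $T$ under five hypotheses. In (H1) and (H2), the full and partial kernel estimates carry extra vanishing factors. Hypotheses (H3) and (H4) are a weak compactness property and a diagonal $\CMO$ condition. Hypothesis (H5) places all the symbols
\[
b_{j_1,j_2}:=T_{1,2}^{j_1*,j_2*}(1,\dots,1),\qquad 0\le j_1,j_2\le m,
\]
in product $\CMO$. No converse is given there.

\item For $m=1$, Stockdale and Waters \cite{SW} removed (H1) and replaced (H2)--(H4) by necessary conditions. They keep (H5), and their conditions characterize the compactness of $T$ together with that of its partial adjoint.

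\item The obstacle to treating $T$ alone lies in the \emph{mixed} symbols, those with $j_1\ne j_2$. They generate mixed paraproducts, whose boundedness is not determined by the sizes of the Haar coefficients of the symbol \cite{MO}. For the same reason, Journ\'e's $T1$ theorem \cite{Jou} does not characterize the boundedness of a single operator.
\end{itemize}

We remove this obstacle for compactness. Write $\Lambda(f_0,\dots,f_m):=\langle T(f_1,\dots,f_m),f_0\rangle$. For a product of cubes $R=I\times J$, put
\[
\tau(R):=\frac1{|R|}\sup\Big\{|\Lambda(f_0^1\otimes f_0^2,\dots,f_m^1\otimes f_m^2)|:\ |f_s^1|\le\one_I,\ |f_s^2|\le\one_J\Big\}.
\]
Let $\tau_0(R)\le\tau(R)$ be the same quantity when all but at most one of the $2m+2$ factors are indicators of cubes. A function of $R$ \emph{vanishes at infinity} if it tends to zero uniformly as one of the cubes $I,J$ becomes small, large, or remote. We call $(\vec p,\vec w)$ \emph{admissible} if $\vec p\in(1,\infty]^m$, $\frac1p=\sum_j\frac1{p_j}>0$, and $\vec w\in A_{\vec p}(\R^{n_1}\times\R^{n_2})$. We write $w=\prod_jw_j$.

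\begin{theorem}\label{thm:main}
Let $m\ge1$, and let $T$ be an $m$-linear bi-parameter Calder\'on--Zygmund operator (cf.\ Definition \ref{def:CZO}). The following are equivalent.
\begin{enumerate}
\item[(a)] $T$ is compact from $L^{p_1}(w_1^{p_1})\times\dots\times L^{p_m}(w_m^{p_m})$ to $L^p(w^p)$ for every admissible $(\vec p,\vec w)$.
\item[(b)] The same holds for one admissible $(\vec p,\vec w)$.
\item[(c)] $\tau$ vanishes at infinity, and $b_{j,j}=T^{j*}(1,\dots,1)\in\CMO$ for $0\le j\le m$.
\item[(d)] $\tau_0$ vanishes at infinity, $b_{j,j}\in\CMO$ for $0\le j\le m$, and the mixed symbols belong to $\CMO_\otimes$ (cf.\ Definition \ref{def:CMO}).
\end{enumerate}
\end{theorem}

Here $\CMO_\otimes\supset\CMO$ consists of the functions $b$ in product $\BMO$ such that $\langle b,a^1\otimes a^2\rangle=o(|I||J|)$ for mean-zero functions with $|a^1|\le\one_I$ and $|a^2|\le\one_J$. Thus the vanishing of the mixed symbols is tested only on rectangles and only against tensor products. Open sets play no role in this test.

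Hypotheses (H3) and (H4) are the tests in $\tau_0$ in which the cubes are $I$ and $J$ themselves. A singular integral operator with bounded $\tau_0$ that satisfies (d) is automatically a Calder\'on--Zygmund operator. So (d)$\Rightarrow$(a) is a $T1$ theorem with the conclusion of \cite[Theorem 1.1]{CY}. Its hypotheses, being necessary, follow from (H1)--(H5). The exact role of (H5) is given by the following multilinear counterpart of \cite{SW}.

\begin{corollary}\label{cor:adj}
Let $T$ be as in Theorem \ref{thm:main}. If one of the full adjoints $T^{j*}$, $0\le j\le m$, is compact, then all of them are. All the operators $T_{1,2}^{j_1*,j_2*}$ are compact if and only if $\tau_0$ vanishes at infinity and {\rm(H5)} holds.
\end{corollary}

The second main result shows that Theorem \ref{thm:main} is sharp.

\begin{theorem}\label{thm:ex}
Let $m=n_1=n_2=1$.
\begin{enumerate}
\item[(i)] There is a compact Calder\'on--Zygmund operator for which {\rm(H5)} fails. Its partial adjoint is not compact, although its $\tau$ vanishes at infinity.
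\item[(ii)] There is a non-compact Calder\'on--Zygmund operator with $T1=T^*1=0$ whose $\tau_0$ vanishes at infinity.
\item[(iii)] There is an $L^2$ bounded, non-compact bi-parameter singular integral operator with $T1=T^*1=0$ whose $\tau$ vanishes at infinity.
\end{enumerate}
\end{theorem}

By (i), our conditions are strictly weaker than those of \cite{CY,SW}. By (i) and (ii), neither condition on the symbols in (d) can be dropped. By (iii), one cannot drop the standing assumption, which is part of the definition of a Calder\'on--Zygmund operator, that the mixed symbols lie in product $\BMO$. We do not treat three or more parameters.

\subsection{Outline of the proof of Theorem \ref{thm:main}}
The notation below is explained in Sections \ref{sec:pre} and \ref{sec:SIO}. We first expand $\Lambda$ in model forms on a single dyadic grid.

\begin{theorem}\label{thm:rep}
Let $T$ be an $m$-linear bi-parameter Calder\'on--Zygmund operator. In every dyadic grid,
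\begin{equation}\label{rep}
\Lambda=\sum_{\alpha,\beta}\Xi^{\alpha,\beta}_{c^{\alpha,\beta}},\qquad \|c^{\alpha,\beta}\|_{\alpha,\beta}\lesssim\omega_\alpha\omega_\beta,
\end{equation}
and the series converges absolutely in norm, uniformly in the grid. For paraproduct labels $\alpha=(j_1,\eta)$ and $\beta=(j_2,\eta')$ we have $c^{\alpha,\beta}=c^{\eta,\eta'}(b_{j_1,j_2})$. For every other pair of labels, if $\tau_0$ vanishes at infinity, then $\|(c^{\alpha,\beta})^{[N]}\|_{\alpha,\beta}\to0$ as $N\to\infty$, uniformly in the grid.
\end{theorem}

The heart of the paper is the next inequality. In it, $\|c\|_{\Car}$ is the product $\BMO$ norm of the symbol, and $\|c\|_\otimes$ is the smaller norm obtained by testing the symbol against tensor products on rectangles.

\begin{theorem}\label{thm:mix}
Let $\alpha=(j_1,\eta)$ and $\beta=(j_2,\eta')$ be paraproduct labels with $j_1\ne j_2$. There is $\theta=\theta(m)>0$ such that
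\[
\|\Xi_c^{\alpha,\beta}\|\lesssim\|c\|_\otimes^{\theta}\,\|c\|_{\Car}^{1-\theta}.
\]
\end{theorem}

These two theorems give compactness for one unweighted choice of exponents, and extrapolation gives the rest.

\begin{theorem}\label{thm:ext}
Suppose that an $m$-linear operator $T$ is bounded for every admissible $(\vec p,\vec w)$, with a bound depending only on $\vec p$ and $[\vec w]_{A_{\vec p}}$. If $T$ is compact for one admissible pair, then it is compact for all of them.
\end{theorem}

This statement is contained in \cite[Theorem 1.6]{CY}, which builds on \cite{COY}. We include a proof because interpolation by itself does not lead from a finite exponent to $p_j=\infty$.

\subsection{Historical overview}
Journ\'e \cite{Jou} proved the $T1$ theorem on product spaces, and Martikainen \cite{Mar} found the corresponding dyadic representation. The multilinear weighted theory is due to Li, Martikainen and Vuorinen \cite{LMV}. In one parameter, compactness was characterized by Villarroya \cite{Vil}, and without extra kernel decay by Mitkovski and Stockdale \cite{MS}. See \cite{BLOT} for local testing conditions and \cite{CLSY,FGW} for multilinear operators. The first bi-parameter compactness theorem is due to Cao, Yabuta and Yang \cite{CYY}. The theorem of \cite{CY} has since been carried to mixed norms under the same five hypotheses \cite{CDLSY}.

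Several ingredients below come from earlier work. The expansion on a single grid follows the method of Figiel \cite{Fig}. Martikainen and Orponen \cite{MO} wrote a linear mixed paraproduct as the integral of a matrix-valued function; see also \cite{Sha}. Their diagonal example is the model for Theorem \ref{thm:ex}(i). Part (iii) adapts the counterexample to the infinite-dimensional Carleson embedding theorem in \cite{NPTV,NTV}.

\subsection{Structure of the paper}
Sections \ref{sec:pre} and \ref{sec:SIO} contain the definitions and the known results that we use, and Section \ref{sec:aux} proves two basic estimates. Theorems \ref{thm:rep} and \ref{thm:mix} are proved in Sections \ref{sec:rep} and \ref{sec:mix}. Section \ref{sec:ext} proves Theorem \ref{thm:ext}, and then Theorem \ref{thm:main} and Corollary \ref{cor:adj}. The examples are constructed in Appendix \ref{sec:ex}.

\section{Preliminaries}\label{sec:pre}

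\subsection{Notation}
\begin{itemize}
\item We put $n=n_1+n_2$ and $q=m+1$, and use $\ell^\infty$ distances. The pairing $\langle\cdot,\cdot\rangle$ is bilinear, and $\langle f\rangle_E$ is the average of $f$ over $E$.
\item The arguments of an $(m+1)$-linear form $\Xi$ are called \emph{slots} and are numbered $0,\dots,m$. Its norm on $L^q\times\dots\times L^q$ is $\|\Xi\|$.
\item A rectangle is a product $R=I\times J$ of cubes $I\subset\R^{n_1}$ and $J\subset\R^{n_2}$. We write $\lambda R=\lambda I\times\lambda J$ and $e_I=\one_I/|I|$.
\item $\RR(N)$ is the set of rectangles both of whose cubes have side length in $[2^{-N},2^N]$ and distance at most $2^N$ from the origin.
\item A function $F\ge0$ vanishes at infinity if $\sup_{R\notin\RR(N)}F(R)\to0$ as $N\to\infty$. Then $R\mapsto F(\lambda R)$ also does, for each fixed $\lambda$.
\item Implicit constants never depend on the dyadic grid.
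\end{itemize}

\subsection{Dyadic grids and Haar functions}
Let $\D=\D^1\times\D^2$ be a product of dyadic grids. Cubes of generation $k$ have side length $2^{-k}$. The conditional expectation onto them is $E_k$, and $\Delta_k=E_{k+1}-E_k$. The cancellative Haar functions $h_I^\eta$, $\eta\in\{0,1\}^{n_i}\setminus\{0\}$, are normalized in $L^\infty$, so that $|h_I^\eta|=\one_I$. We write $h_R=h_I^\eta\otimes h_J^{\eta'}$ when $\eta,\eta'$ are fixed.

Let $\A(I)$ be the set of finite linear combinations $a$ of the functions $h_{I'}^\eta$, $I'\subset I$, with $|a|\le1$. For $\nu\in\Z^{n_i}$, let $I[\nu]$ be the translate by $\nu\ell(I)/2$ of the child of $I$ at its lowest corner. The cubes $I[\nu]$ run through the generation after that of $I$.

\subsection{Muckenhoupt weights}
We write $\|f\|_{L^p(w^p)}=\|fw\|_p$. The class $A_{\vec p}$ is defined by
\[
[\vec w]_{A_{\vec p}}:=\sup_R\,\langle w^p\rangle_R^{1/p}\prod_{j=1}^m\langle w_j^{-p_j'}\rangle_R^{1/p_j'}<\infty .
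\]
Weighted boundedness and compactness are understood on bounded, compactly supported inputs. They pass to any extension obtained by taking limits. We use three known facts.
\begin{enumerate}
\item[(W1)] If $\vec w\in A_{\vec p}$, then $w^p\in A_{mp}$ and $w_j^{-p_j'}\in A_{mp_j'}$, with controlled constants \cite[Lemma 3.6]{LMV}. In particular, these weights satisfy reverse H\"older inequalities on rectangles.
\item[(W2)] Suppose that a family of tuples $(g,f_1,\dots,f_m)$ satisfies $\|gw\|_p\le C\prod_j\|f_jw_j\|_{p_j}$ for one $\vec p$ and all $\vec w\in A_{\vec p}$, with $C$ depending only on $[\vec w]_{A_{\vec p}}$. Then it satisfies such an inequality for every admissible pair \cite[Theorem 3.12]{LMV}.
\item[(W3)] Let $0<a\le1$, and let $S$ be $m$-linear with values in functions of $(x,y)$. Suppose that
\[
\big\|w(x)\|S(\vec f\,)(x,\cdot)\|_{L^a}\big\|_{L^p(dx)}\le C\prod_j\|f_jw_j\|_{p_j}
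\]
for two pairs $(\vec p^{\,0},\vec w^{\,0})$ and $(\vec p^{\,1},\vec w^{\,1})$ with finite target exponents, with constants $C_0$ and $C_1$. Then it holds with constant $C_0^{1-\theta}C_1^\theta$ for $1/p_j=(1-\theta)/p_j^0+\theta/p_j^1$ and $w_j=(w_j^0)^{1-\theta}(w_j^1)^\theta$, $0<\theta<1$ \cite[Theorem 3.5]{COY}.
\end{enumerate}

\subsection{BMO and CMO spaces}
For an array $c=(c_R)_{R\in\D}$, put $c^{[N]}_R=c_R\one_{\{R\notin\RR(N)\}}$ and
\[
\|c\|_{\Car}^2:=\sup_{0<|\Omega|<\infty}\frac1{|\Omega|}\sum_{R\subset\Omega}|c_R|^2|R|.
\]
Open and measurable sets $\Omega$ give the same supremum. The dyadic $H^1$--$\BMO$ inequality (see \cite[Section 4]{MO}) reads
\begin{equation}\label{H1BMO}
\sum_R|c_R||d_R||R|\lesssim\|c\|_{\Car}\Big\|\Big(\sum_R|d_R|^2\one_R\Big)^{1/2}\Big\|_1 .
\end{equation}
We also use its one-parameter version. Together with duality and the square function theorem, \eqref{H1BMO} gives the John--Nirenberg inequality
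\begin{equation}\label{JN}
\Big\|\Big(\sum_{R\subset\Omega}|c_R|^2\one_R\Big)^{1/2}\Big\|_p\simeq\Big\|\sum_{R\subset\Omega}c_Rh_R\Big\|_p\lesssim\|c\|_{\Car}|\Omega|^{1/p},\qquad1<p<\infty.
\end{equation}

For a sequence indexed by cubes, let $\|x\|^2=\sum_I|x_I|^2|I|$. For $R_0=I_0\times J_0\in\D$, let $\sigma_c(R_0)$ be the best constant in
\begin{equation}\label{sigma}
\Big|\sum_{I\subset I_0,\,J\subset J_0}c_{I\times J}\,x_Iy_J|I||J|\Big|\le\sigma_c(R_0)|R_0|^{1/2}\|x\|\|y\|.
\end{equation}
Put $\|c\|_\otimes=\sup_{R}\sigma_c(R)$. By Cauchy--Schwarz, $\|c\|_\otimes\le\|c\|_{\Car}$.

\begin{definition}\label{def:CMO}
Let $c^{\eta,\eta'}(b)_R=|R|^{-1}\langle b,h_I^\eta\otimes h_J^{\eta'}\rangle$. We say that $b\in\BMO$ if $\|c^{\eta,\eta'}(b)\|_{\Car}$ is bounded over all $\eta,\eta'$ and all grids. We say that $b\in\CMO$ if, in addition, $\|c^{\eta,\eta'}(b)^{[N]}\|_{\Car}\to0$ uniformly in the grid. We say that $b\in\CMO_\otimes$ if $b\in\BMO$ and
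\[
\mathcal O(b;R):=|R|^{-1}\sup\big\{|\langle b,a^1\otimes a^2\rangle|:a^1\in\A(I),\ a^2\in\A(J)\big\}
\]
vanishes at infinity, where $R$ ranges over the rectangles of all grids.
\end{definition}

The first two spaces are those of \cite{CY}. To see that $\CMO\subset\CMO_\otimes$, bound $\mathcal O(b;R)^2$ by $|R|^{-1}\sum_{\eta,\eta'}\sum_{R'\subset R}|c^{\eta,\eta'}(b)_{R'}|^2|R'|$. The rectangles $R'\notin\RR(N)$ contribute little when $N$ is large. Those in $\RR(N)$ lie in a bounded set $B$. They contribute $O(|R\cap B|/|R|)$, and nothing if $R$ has a side shorter than $2^{-N}$. So their contribution vanishes at infinity.

\section{Multilinear singular integrals on product spaces}\label{sec:SIO}

We use the class of operators of \cite{CY,LMV}, written symmetrically in the slots. For tuples $\Phi^i=(f_0^i,\dots,f_m^i)$ of step functions on $\R^{n_i}$, put
\[
\Lambda[\Phi^1,\Phi^2]:=\Lambda(f_0^1\otimes f_0^2,\dots,f_m^1\otimes f_m^2).
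\]
We identify $\Phi^i$ with the function $\prod_sf_s^i(x_s)$ of $x\in(\R^{n_i})^{m+1}$. A tuple is \emph{separated} if the supports of its entries have no common point.

Fix $\delta\in(0,1]$ and let $d(x)=\max_{s,t}|x_s-x_t|$. A function $K$ on $\{d>0\}$, with values in a normed space, is a \emph{standard kernel} of norm at most $C$ if
\[
\|K(x)\|\le Cd(x)^{-mn_i},\qquad\|K(x)-K(x')\|\le C|x_s-x_s'|^\delta d(x)^{-mn_i-\delta}.
\]
The second inequality is required whenever $x'$ differs from $x$ in a single entry $s$ and $|x_s-x_s'|\le d(x)/4$.

\begin{definition}\label{def:SIO}
$T$ is an \emph{$m$-linear bi-parameter singular integral operator} if the following hold.
\begin{enumerate}
\item If $\Phi^1$ and $\Phi^2$ are separated, then $\Lambda[\Phi^1,\Phi^2]=\iint K(x^1,x^2)\Phi^1(x^1)\Phi^2(x^2)$. Here $K$ is a standard kernel in $x^1$ with values in the standard kernels in $x^2$.
\item If $\Phi^1$ is separated, then $\Lambda[\Phi^1,\Phi^2]=\int K_{\Phi^2}\Phi^1$ for a standard kernel $K_{\Phi^2}$. Its norm is $O(|J|)$ when all entries of $\Phi^2$ equal $\one_J$, except possibly one, which has mean zero and is bounded by $\one_J$. The same holds with the parameters interchanged.
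\end{enumerate}
\end{definition}

The adjoint $T_{1,2}^{j_1*,j_2*}$ is obtained by exchanging the entries $0,j_1$ of $\Phi^1$ and the entries $0,j_2$ of $\Phi^2$. The full adjoints are $T^{j*}=T_{1,2}^{j*,j*}$. Let $\Phi^j(a)$ be the tuple with $a$ in slot $j$ and $1$ elsewhere. For mean-zero step functions $a^1,a^2$,
\[
\langle b_{j_1,j_2},a^1\otimes a^2\rangle=\Lambda[\Phi^{j_1}(a^1),\Phi^{j_2}(a^2)].
\]
As usual, $1$ is understood as the limit of indicators of large cubes (cf.\ Lemma \ref{lem:atom}).

\begin{definition}\label{def:CZO}
Such a $T$ is a \emph{Calder\'on--Zygmund operator} if all $b_{j_1,j_2}$ belong to $\BMO$, and $|\Lambda[\Phi^1,\Phi^2]|\lesssim|I||J|$ in the following case. The entries of $\Phi^1$ equal $\one_I$ and those of $\Phi^2$ equal $\one_J$, except that one of these indicators may be replaced by a mean-zero function bounded by it.
\end{definition}

This class is invariant under all adjoints. By \cite[Theorem 1.2]{LMV}, its members are bounded for every admissible $(\vec p,\vec w)$, with a bound that depends on the weights only through $[\vec w]_{A_{\vec p}}$. In particular, $\|\Lambda\|<\infty$.

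We next define the model forms.

\begin{definition}\label{def:label}
In the parameter $i$, a \emph{paraproduct label} is a pair $\alpha=(j,\eta)$, where $j$ is a slot. A \emph{shift label} is $\alpha=(j,\eta,t,\nu)$, where $t\ne j$ is another slot and $\nu=(\nu_s)_{s\ne j}\in(\Z^{n_i})^m$. For $I\in\D^i$ we define functions $u^\alpha_{s,I}$ as follows. In both cases $u^\alpha_{j,I}=h_I^\eta/|I|$. For a paraproduct label, $u^\alpha_{s,I}=e_I$ for $s\ne j$. For a shift label, let $Q_s$ be $I[\nu_s]$ if $s>j$, and the parent of $I[\nu_s]$ if $s<j$. For $s\ne j$ put
\[
u^\alpha_{s,I}=e_I\quad(s<t),\qquad u^\alpha_{t,I}=e_{Q_t}-e_I,\qquad u^\alpha_{s,I}=e_{Q_s}\quad(s>t).
\]
The slot $j$, and also $t$ for a shift label, are called \emph{cancellative}. We put $|\alpha|=2+|\nu|$ for a shift label, $|\alpha|=2$ otherwise, and $\omega_\alpha=|\alpha|^{-mn_i-\delta}$.
\end{definition}

\begin{definition}\label{def:model}
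For labels $\alpha,\beta$ in the first and second parameter, and an array $c$, put
\[
\Xi_c^{\alpha,\beta}(f_0,\dots,f_m):=\sum_{R=I\times J\in\D}c_R|R|\prod_{s=0}^m\langle f_s,u^\alpha_{s,I}\otimes u^\beta_{s,J}\rangle.
\]
If both labels are paraproduct labels, let $\|c\|_{\alpha,\beta}=\|c\|_{\Car}$. Otherwise let $\|c\|_{\alpha,\beta}=\sup_R\rho_c(R)$. Here $\rho_c(R)=|c_R|$ for two shift labels, and
\[
\rho_c(I\times J)=\Big(\frac1{|J|}\sum_{J'\subset J}|c_{I\times J'}|^2|J'|\Big)^{1/2}
\]
if only $\beta$ is a paraproduct label. The remaining case is symmetric.
\end{definition}

\section{Auxiliary results}\label{sec:aux}

\subsection{An integral estimate}
For $a\in\A(I)$, let $\Phi_I^{j,\nu}(a)$ be the tuple with $a$ in slot $j$ and $\one_{I[\nu_s]}$ in each slot $s\ne j$.

\begin{lemma}\label{lem:atom}
Let $T$ be a singular integral operator with $\|\Lambda\|<\infty$. For $a^1\in\A(I)$ and $a^2\in\A(J)$,
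\[
\big|\Lambda[\Phi_I^{j_1,\nu}(a^1),\Phi_J^{j_2,\mu}(a^2)]\big|\lesssim(2+|\nu|)^{-mn_1-\delta}(2+|\mu|)^{-mn_2-\delta}|I||J|.
\]
\end{lemma}

\begin{proof}
Consider $\Phi=\Phi_I^{j,\nu}(a)$ in the first parameter. If $|\nu|\ge20$, then $\Phi$ is separated and $d(x)\simeq|\nu|\ell(I)$ on its support. Since $\int a=0$, we may subtract from a kernel its value with $x_j$ at the center of $I$. Hence every standard kernel $K$ of norm one, scalar or vector-valued, satisfies
\begin{equation}\label{KPhi}
\Big\|\int K\Phi\Big\|\lesssim(2+|\nu|)^{-mn_1-\delta}|I|.
\end{equation}

If $|\nu|<20$, split $a$ into its restrictions to the children of $I$. Then $\Phi$ becomes a bounded linear combination of tuples of two kinds. In an \emph{adjacent} tuple, the entries are bounded by indicators of dyadic cubes of side $\ell(I)/2$, two of which, $Q$ and $Q'$, are different. Integrating $d(x)^{-mn_1}$ in the other $m-1$ variables leaves at most a multiple of $\int_Q\int_{Q'}|x-y|^{-n_1}\lesssim|I|$. So \eqref{KPhi} holds again. The kernel representations remain valid for adjacent tuples: remove a thin layer along $\partial Q$ and pass to the limit, using $\|\Lambda\|<\infty$. In a \emph{diagonal} tuple, all entries equal $\one_{I'}$ for one child $I'$, except possibly one, which has mean zero and is bounded by $\one_{I'}$.

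Do the same in the second parameter. If neither tuple is diagonal, apply \eqref{KPhi} twice to the full kernel. If exactly one is diagonal, apply \eqref{KPhi} to the partial kernel. If both are diagonal, use $\|\Lambda\|<\infty$.
\end{proof}

Thus $\Lambda$ is evaluated on $\Phi^j(a)=\sum_\nu\Phi_I^{j,\nu}(a)$, in one or both parameters, by an absolutely convergent series. Grouping terms shows that the value does not change when $I$ is replaced by a dyadic ancestor. In particular, the value is linear in $a$.

\subsection{Estimates for model forms}

\begin{lemma}\label{lem:model}
Let $1<p_0,\dots,p_m<\infty$ and $\sum_s1/p_s=1$. The series defining $\Xi_c^{\alpha,\beta}$ converges absolutely, and for a constant $C$ independent of the labels,
\[
|\Xi_c^{\alpha,\beta}(f_0,\dots,f_m)|\lesssim(\log|\alpha|\log|\beta|)^C\,\|c\|_{\alpha,\beta}\prod_s\|f_s\|_{p_s}.
\]
\end{lemma}

\begin{proof}
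In this proof, \emph{bounded} means bounded with a norm controlled by fixed powers of $\log|\alpha|$ and $\log|\beta|$. In one parameter, and for a fixed slot $s$, put
\[
U_kg=\sum_{\ell(I)=2^{-k}}\langle g,u^\alpha_{s,I}\rangle\one_I,\qquad M^\mu g(x)=\sup_{I\ni x}\langle|g|\rangle_{I+\mu\ell(I)}.
\]
Then $|U_kg|\lesssim\mathcal Mg:=M^0g+M^\mu g$. Here $\mu$ is such that $I+\mu\ell(I)$ is the parent of $I[\nu_s]$, and $\mu=0$ if there is no $\nu_s$. On the line, the shifted maximal operator $M^\mu$ has norm $O(\log^2(2+|\mu|))$ on $L^p(\ell^2)$ for $1<p<\infty$ \cite[Section 3]{GHLR}. Applying this in each coordinate shows that $\mathcal M$ is bounded on $L^p(\ell^2)$.

We claim that $g\mapsto(U_kg)_k$ is bounded from $L^p$ to $L^p(\ell^2)$ if the slot is cancellative. For $s=j$ this is the square function theorem. For $s=t$ we have $U_kg=\sum_{r\ge0}U_k\Delta_{k-r}g$. By the estimate for $\mathcal M$, the operators $V_rg=(U_k\Delta_{k-r}g)_k$ are bounded uniformly in $r$, for every $p$. For $r\ge1$, the function $G=\Delta_{k-r}g$ is constant on cubes of generation $k-r+1$, and $U_kG=G(\cdot+2^{-k}\mu)-G$. Therefore $\|V_r\|_{L^2\to L^2(\ell^2)}\lesssim(2^{-r}|\mu|)^{1/2}$. Interpolation gains a factor $\min\{1,2^{-r}|\alpha|\}^{\epsilon}$ on $L^p$, with $\epsilon=\epsilon(p)>0$. Summing in $r$ costs one more logarithm and proves the claim. By linearity and Khintchine's inequality, the claim extends to $\ell^2$-valued $g$.

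Let $U_k^1,U_l^2$ and $\mathcal M_1,\mathcal M_2$ be these operators in the two parameters, for the slot $s$. Then $|U_k^1U_l^2f_s|\lesssim G_s$, where $G_s$ is
\[
|U_k^1U_l^2f_s|,\qquad\mathcal M_2U_k^1f_s,\qquad\mathcal M_1U_l^2f_s,\qquad\text{or}\qquad\mathcal M_1\mathcal M_2f_s,
\]
according as $s$ is cancellative in both parameters, only the first, only the second, or neither. Let $|G_s|_2$ be the $\ell^2$ norm of $G_s$ in those of the indices $k,l$ on which it depends. By the above and Fubini's theorem, $f_s\mapsto|G_s|_2$ is bounded on $L^{p_s}$.

Put $W_{k,l}=\prod_sU_k^1U_l^2f_s$. Take its $\ell^2$ norm in each index that belongs to a paraproduct label, and then its $\ell^1$ norm in each index that belongs to a shift label. Call the result $W$. By \eqref{H1BMO}, or by its one-parameter version with the other cube fixed, or trivially for two shift labels, the sum of the absolute values of the terms of $\Xi_c^{\alpha,\beta}$ is $O(\|c\|_{\alpha,\beta}\|W\|_1)$. An index of the first kind occurs in exactly one $G_s$, and an index of the second kind in exactly two. Cauchy--Schwarz gives $W\lesssim\prod_s|G_s|_2$, and H\"older's inequality completes the proof.
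\end{proof}

\section{A dyadic representation on a single grid}\label{sec:rep}
In this section we prove Theorem \ref{thm:rep}.

\subsection{Dyadic reductions}
Let $f_0,\dots,f_m$ be finite Haar sums in one parameter. Telescoping gives the finite expansion
\begin{align*}
\bigotimes_sf_s&=\sum_{k,j}\bigotimes_{s<j}E_kf_s\otimes\Delta_kf_j\otimes\bigotimes_{s>j}E_{k+1}f_s\\
&=\sum_{j,\eta,I,\nu}\frac{\langle f_j,h_I^\eta\rangle}{|I|}\prod_{s\ne j}\langle f_s\rangle_{Q_s}\;\Phi_I^{j,\nu}(h_I^\eta),
\end{align*}
with $Q_s$ as in Definition \ref{def:label}. Telescoping once more,
\[
\prod_{s\ne j}\langle f_s\rangle_{Q_s}=\prod_{s\ne j}\langle f_s\rangle_I+\sum_{t\ne j}\prod_{s\ne j}\big\langle f_s,u_{s,I}^{(j,\eta,t,\nu)}\big\rangle.
\]
Insert these identities into $\Lambda[\cdot,\cdot]$ in both parameters. Only finitely many $I$ and $J$ occur, and the sums in $\nu$ converge absolutely by Lemma \ref{lem:atom}. The first product on the right does not depend on $\nu$, so summing over $\nu$ in that term produces $\Phi^j(h_I^\eta)$. We obtain the identity in \eqref{rep} for finite bi-parameter Haar sums, with
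\[
c_R^{\alpha,\beta}=|R|^{-1}\Lambda[\Phi_I^\alpha,\Phi_J^\beta].
\]
Here $\Phi_I^\alpha=\Phi^j(h_I^\eta)$ for a paraproduct label, and $\Phi_I^\alpha=\Phi_I^{j,\nu}(h_I^\eta)$ for a shift label. Since $\sum_\alpha\omega_\alpha\log^C|\alpha|<\infty$, the bound in \eqref{rep} and Lemma \ref{lem:model} give the asserted convergence, and the identity then extends to $L^q$ by density. It remains to estimate the coefficients. For two paraproduct labels they are those of $b_{j_1,j_2}\in\BMO$, and there is nothing more to prove.

\subsection{Shifts}
For two shift labels, Lemma \ref{lem:atom} gives $|c_R^{\alpha,\beta}|\lesssim\omega_\alpha\omega_\beta$. Haar functions are linear combinations of indicators of cubes. So we also have $|c_R^{\alpha,\beta}|\le C\tau_0(\lambda R)$, where $C$ and $\lambda$ depend only on the labels. This proves both assertions.

\subsection{Partial paraproducts}
By symmetry, let $\alpha$ be a shift label and $\beta=(j,\eta)$. Write $c=c^{\alpha,\beta}$, and put
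\[
\vartheta(I\times J):=\frac1{|I||J|}\sup_{a\in\A(J)}\big|\Lambda[\Phi_I^\alpha,\Phi^j(a)]\big|.
\]
Expand $\Phi^j(a)=\sum_\mu\Phi_J^{j,\mu}(a)$. Lemma \ref{lem:atom} gives $\vartheta\lesssim\omega_\alpha$. Each term of the expansion also contributes at most $C\tau_0(\lambda R)$, with $C,\lambda$ depending on $\alpha,\mu$. By dominated convergence, $\vartheta$ vanishes at infinity if $\tau_0$ does.

Fix $I$, $J$ and an integer $L$, and let
\[
g=\sum_{\eta'}\ \sum_{J'\subset J,\ \ell(J')>2^{-L}}c^{\alpha,(j,\eta')}_{I\times J'}h_{J'}^{\eta'}.
\]
If $a$ is a combination of these Haar functions, then $\langle g,a\rangle=|I|^{-1}\Lambda[\Phi_I^\alpha,\Phi^j(a)]$. So the mean oscillation of $g$ on a dyadic cube $J'\subset J$ is at most $2\vartheta(I\times J')$. In particular $\langle|g|\rangle_J\le2\vartheta(I\times J)$, and the one-parameter John--Nirenberg inequality gives $\langle|g|^4\rangle_J\lesssim\omega_\alpha^4$. Applying H\"older's inequality and letting $L\to\infty$, we get
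\[
\rho_c(R)\lesssim\vartheta(R)^{1/3}\omega_\alpha^{2/3}\lesssim\omega_\alpha .
\]
Finally, cover the cubes $J'\subset J$ with $I\times J'\notin\RR(N)$ by the maximal ones. This shows that $\|c^{[N]}\|_{\alpha,\beta}\le\sup_{R\notin\RR(N)}\rho_c(R)$, and completes the proof of Theorem \ref{thm:rep}. \qed

\section{Compactness of mixed paraproducts}\label{sec:mix}

\subsection{Absorbing the non-cancellative slots}
The first lemma will reduce multilinear mixed paraproducts to linear ones.

\begin{lemma}\label{lem:absorb}
Let $\|c\|_{\Car}\le1$. Let $\gamma_R=\prod_s\langle f_s\rangle_R$ be a product of at most $m$ averages of functions with $|f_s|\le1$. Then $\|(c_R\gamma_R)_R\|_\otimes\lesssim\|c\|_\otimes^{1/2}$.
\end{lemma}

\begin{proof}
Fix $R_0=I_0\times J_0$, sequences with $\|x\|=\|y\|=1$, and $0<\epsilon\le1$. The vectors
\[
\mathbf v_I=\big(y_J|J|^{1/2}\langle f_s\rangle_{I\times J}\big)_{J\subset J_0,\,s},\qquad I\subset I_0,
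\]
form a dyadic $\ell^2$-valued martingale bounded by $\sqrt m$. Let $\mathcal S$ consist of $I_0$ and, with each of its members $S$, the maximal cubes $S'\subset S$ such that $|\mathbf v_{S'}-\mathbf v_S|>\epsilon$. The increments between successive stopping times are orthogonal, so $\sum_{S\in\mathcal S}|S|\lesssim\epsilon^{-2}|I_0|$. Let $S(I)$ be the smallest member of $\mathcal S$ that contains $I$. Then $|\mathbf v_I-\mathbf v_{S(I)}|\le\epsilon$, and hence
\[
\sum_{J\subset J_0}|y_J|^2|J|\,|\gamma_{I\times J}-\gamma_{S(I)\times J}|^2\lesssim\epsilon^2\qquad\text{for every }I\subset I_0.
\]
In $\sum c_{I\times J}\gamma_{I\times J}x_Iy_J|I||J|$, replace $\gamma_{I\times J}$ by $\gamma_{S(I)\times J}$. By Cauchy--Schwarz and $\|c\|_{\Car}\le1$, the error is $O(\epsilon|R_0|^{1/2})$. For each $S$, apply \eqref{sigma} on $S\times J_0$ to the sequences $x^S_I=x_I\one_{\{S(I)=S\}}$ and $y_J\gamma_{S\times J}$. The modified sum is at most
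\[
\|c\|_\otimes|J_0|^{1/2}\sum_{S\in\mathcal S}|S|^{1/2}\|x^S\|\lesssim\epsilon^{-1}\|c\|_\otimes|R_0|^{1/2}.
\]
If $c\ne0$, take $\epsilon=\|c\|_\otimes^{1/2}$.
\end{proof}

\subsection{From rectangles to open sets}
Let $c$ be finitely supported and let $|\Omega|<\infty$. For $x\in\R^n$, define a matrix $A(x)$ by $A_{kl}(x)=c_R\one_{\{R\subset\Omega\}}$, where $R$ is the rectangle of generation $(k,l)$ that contains $x$. The Carleson condition controls the Hilbert--Schmidt norm of $A$. The next lemma shows that tests on rectangles make its operator norm small, whatever the shape of $\Omega$.

\begin{lemma}\label{lem:S4}
If $\|c\|_{\Car}\le1$, then $\displaystyle\int\|A(x)\|_{\op}^4\,dx\lesssim\|c\|_\otimes|\Omega|$.
\end{lemma}

\begin{proof}
We have
\[
\|A\|_{\op}^4\le\operatorname{tr}(AA^*)^2=\sum_{k,k',l,l'}A_{kl}\overline{A_{k'l}}\,A_{k'l'}\overline{A_{kl'}} .
\]
Exchanging $k$ with $k'$, or $l$ with $l'$, conjugates the summand. So, with $\kappa_0=\frac12$ and $\kappa_r=1$ for $r>0$,
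\[
\operatorname{tr}(AA^*)^2=4\operatorname{Re}\sum_{k',l'}A_{k'l'}\sum_{k\ge k',\,l\ge l'}\kappa_{k-k'}\kappa_{l-l'}A_{kl}\overline{A_{kl'}}\;\overline{A_{k'l}} .
\]
Let $R'=I'\times J'\subset\Omega$ have generation $(k',l')$. All its dyadic subrectangles lie in $\Omega$. On $R'$, the entry $A_{kl'}$ with $k\ge k'$ depends only on the first variable, and $A_{k'l}$ with $l\ge l'$ only on the second. The integral of the inner sum over $R'$ is therefore
\[
\sum_{I\subset I',\,J\subset J'}c_{I\times J}\,x^{R'}_Iy^{R'}_J|I||J|,\qquad x^{R'}_I=\kappa_{k-k'}\overline{c_{I\times J'}},\quad y^{R'}_J=\kappa_{l-l'}\overline{c_{I'\times J}},
\]
where $k$ and $l$ are the generations of $I$ and $J$. This has the form \eqref{sigma}. Using that inequality and then Cauchy--Schwarz,
\begin{align*}
\int\|A\|_{\op}^4&\le4\|c\|_\otimes\sum_{R'\subset\Omega}|c_{R'}||R'|^{1/2}\|x^{R'}\|\|y^{R'}\|\\
&\le4\|c\|_\otimes|\Omega|^{1/2}\Big(\sum_{R'\subset\Omega}\|x^{R'}\|^2\|y^{R'}\|^2\Big)^{1/2}.
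\end{align*}
Finally, $\|x^{R'}\|^2\|y^{R'}\|^2\le\int_{R'}\sum_k|A_{kl'}|^2\sum_l|A_{k'l}|^2$. So the last sum is at most $\int(\sum_{k,l}|A_{kl}|^2)^2$, which is $O(|\Omega|)$ by \eqref{JN}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mix}}
By homogeneity, it suffices to show that $\|\Xi\|\lesssim\sigma^\theta$ for $\Xi=\Xi_c^{\alpha,\beta}$, when $\|c\|_{\Car}\le1$ and $\|c\|_\otimes\le\sigma\le1$. Restricting $c$ to the product family $\RR(N)$ increases neither norm. By absolute convergence, we may thus assume that $c$ is finitely supported.

We first prove that
\begin{equation}\label{restricted}
|\Xi(f_0,\dots,f_m)|\lesssim\sigma^{1/14}|E|\qquad\text{if }|f_s|\le\one_E\text{ for all }s.
\end{equation}
Put $\tilde c_R=c_R\prod_{s\ne j_1,j_2}\langle f_s\rangle_R$. Then $\|\tilde c\|_{\Car}\le1$, and $\|\tilde c\|_\otimes\lesssim\sigma^{1/2}$ by Lemma \ref{lem:absorb}. For $x$ in a rectangle $R=I\times J$ of generation $(k,l)$, let
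\[
F_k(x)=|I|^{-1}\langle f_{j_1}(\cdot,x_2),h_I^\eta\rangle,\qquad G_l(x)=|J|^{-1}\langle f_{j_2}(x_1,\cdot),h_J^{\eta'}\rangle.
\]
The $L^p(\ell^2)$ norms of $F$ and $G$ are $O(|E|^{1/p})$ for $1<p<\infty$. On $R$, the function $F_k$ depends only on $x_2$, and $G_l$ only on $x_1$. Since $j_1\ne j_2$, it follows that
\[
\Xi(f_0,\dots,f_m)=\sum_R\tilde c_R|R|X_R,\qquad X_R:=\langle F_k\rangle_R\langle G_l\rangle_R=\langle F_kG_l\rangle_R.
\]
Let $S=(\sum_R|X_R|^2\one_R)^{1/2}$. Then $S\le\|(M_2F_k)_k\|_{\ell^2}\|(M_1G_l)_l\|_{\ell^2}$, where $M_i$ is the maximal operator in the $i$th variable. Cauchy--Schwarz and the Fefferman--Stein inequality in $L^{3/2}(\ell^2)$ give $\int S^{3/4}\lesssim|E|$.

For $\lambda>0$, let $\Omega$ be the union of the dyadic rectangles $R$ with $|R\cap\{S>\lambda\}|>|R|/2$. By the strong maximal theorem, $|\Omega|\lesssim\lambda^{-3/4}|E|$. Let $A$ be the matrix associated with $\tilde c$ and $\Omega$. Lemma \ref{lem:S4} and H\"older's inequality with exponents $4,\frac83,\frac83$ give
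\[
\Big|\sum_{R\subset\Omega}\tilde c_R|R|X_R\Big|=\Big|\int\sum_{k,l}A_{kl}F_kG_l\Big|\lesssim\sigma^{1/8}|\Omega|^{1/4}|E|^{3/4}\lesssim\sigma^{1/8}\lambda^{-3/16}|E|.
\]
For the other rectangles, put $S_0=(\sum_{R\not\subset\Omega}|X_R|^2\one_R)^{1/2}\le S$. At least half of each such rectangle lies in $\{S\le\lambda\}$. Hence $\int S_0^2\le2\int_{\{S\le\lambda\}}S^2\lesssim\lambda^{5/4}|E|$. By \eqref{H1BMO} and H\"older's inequality,
\[
\sum_{R\not\subset\Omega}|\tilde c_R||R||X_R|\lesssim\int S_0\le\Big(\int S_0^{3/4}\Big)^{4/5}\Big(\int S_0^2\Big)^{1/5}\lesssim\lambda^{1/4}|E|.
\]
The choice $\lambda=\sigma^{2/7}$ proves \eqref{restricted}.

It remains to interpolate. Suppose that $|f_s|\le\one_{E_s}$ and $|E_s|\le2^{k_s}$. Put $D=\max_sk_s-\min_sk_s$ and $P=\prod_s2^{k_s/q}$. Applying \eqref{restricted} to $\bigcup_sE_s$ gives the bound $\sigma^{1/14}2^DP$. Next apply Lemma \ref{lem:model}, with $1/p_s$ equal to $\frac3{2q}$ at the smallest $k_s$, to $\frac1{2q}$ at the largest, and to $\frac1q$ elsewhere. This gives the bound $2^{-D/(2q)}P$. The geometric mean with weight $\frac1{8q}$ on the first bound yields
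\[
|\Xi(f_0,\dots,f_m)|\lesssim\sigma^\theta2^{-D/(4q)}P,\qquad\theta=\frac1{112q}.
\]
Now cut a general $f_s\in L^q$ at the values $\lambda_{s,k}=f_s^*(2^{k-1})$ of its decreasing rearrangement. This gives $f_s=\sum_k\lambda_{s,k}f_{s,k}$, where $|f_{s,k}|\le\one_{E_{s,k}}$, $|E_{s,k}|\le2^k$, and $\sum_k\lambda_{s,k}^q2^k\lesssim\|f_s\|_q^q$. Therefore
\[
|\Xi(f_0,\dots,f_m)|\lesssim\sigma^\theta\sum_{k_0,\dots,k_m}2^{-D/(4q)}\prod_s\lambda_{s,k_s}2^{k_s/q}\lesssim\sigma^\theta\prod_s\|f_s\|_q.
\]
For the last step, fix the differences $k_s-k_0$, use H\"older's inequality in $k_0$, and then sum over the differences. \qed

\subsection{Vanishing symbols}

\begin{lemma}\label{lem:tail}
Let $b\in\CMO_\otimes$ and $c=c^{\eta,\eta'}(b)$, and let $\alpha,\beta$ be as in Theorem \ref{thm:mix}. Then $\|\Xi^{\alpha,\beta}_{c^{[N]}}\|\to0$ as $N\to\infty$, uniformly in the grid.
\end{lemma}

\begin{proof}
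Fix $R=I\times J\in\D$. Let $g$ be the part of the Haar expansion of $b$ over the subrectangles of $R$ whose sides are longer than $2^{-L}$. Consider the bilinear form $(a^1,a^2)\mapsto\fint_Rg\,(a^1\otimes a^2)$, with normalized measures on $I$ and $J$. Its norm on $L^\infty\times L^\infty$ is at most $4\mathcal O(b;R)$. Its norm on $L^{4/3}\times L^{4/3}$ is $O(1)$, by \eqref{JN} with $p=4$. Interpolating to $L^2\times L^2$ and letting $L\to\infty$, we get
\[
\sigma_c(R)\lesssim\mathcal O(b;R)^{1/3}.
\]

Now consider the sum in \eqref{sigma} for $c^{[N]}$. Call a cube \emph{exterior} if it violates the conditions in the definition of $\RR(N)$. Split the sum into the part where $I$ is exterior, and the part where $J$ is exterior and $I$ is not. In the first part, group the cubes $I$ under the maximal exterior cubes $I'\subset I_0$. Apply \eqref{sigma} for $c$ on each $I'\times J_0\notin\RR(N)$, and sum over the disjoint cubes $I'$ by Cauchy--Schwarz. The second part is treated in the same way in the variable $J$. Thus $\|c^{[N]}\|_\otimes\le2\sup_{R\notin\RR(N)}\sigma_c(R)\to0$, and Theorem \ref{thm:mix} applies.
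\end{proof}

\section{Extrapolation of compactness}\label{sec:ext}

\subsection{Proof of Theorem \ref{thm:ext}}
Let $z_N(x)$ be the lowest corner of the standard dyadic cube of side $2^{-N}$ that contains $x\in\R^n$. Let $B_N=[-2^N,2^N)^n$, and define
\[
O_Ng(x):=\Big(\int_{[0,1)^n}\big|g(x)-\one_{B_N}(x)\,g(z_N(x)+2^{-N}y)\big|^{1/m}dy\Big)^m.
\]
We have $O_Ng\lesssim|g|+M(|g|^{1/m})^m$. By (W1), the operators $O_N$ are uniformly bounded on $L^p(w^p)$ for each admissible pair. Let $\epsilon_N(\vec p,\vec w)$ be the best constant in $\|wO_NT(\vec f\,)\|_p\le\epsilon_N\prod_j\|f_jw_j\|_{p_j}$. Note that (W3) applies to these inequalities.

We claim that $T$ is compact for $(\vec p,\vec w)$ if and only if $\epsilon_N(\vec p,\vec w)\to0$. The operators $O_N$ are quasi-subadditive and uniformly bounded, and $O_Ng\to0$ for continuous, compactly supported $g$. So they tend to zero uniformly on compact sets. Conversely, for each dyadic $Q\subset B_N$ of side $2^{-N}$, let $\lambda_Q$ minimize $\fint_Q|g-\lambda|^{1/m}$. Comparing with $\lambda=g(x)$ gives $|g-\sum_Q\lambda_Q\one_Q|\le2^mO_Ng$. Thus the image of the unit balls is a bounded set within $2^m\epsilon_N$ of a finite-dimensional space. It is totally bounded if $\epsilon_N\to0$.

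Suppose that $T$ is compact for $(\vec p,\vec w)$, and let $\vec q=(q,\dots,q)$. For small $\theta>0$, define $\frac1q=\frac{1-\theta}{r_j}+\frac\theta{p_j}$ and $u_j=w_j^{-\theta/(1-\theta)}$. Then $r_j$ is close to $q$, and $u_j^{r_j}$ is a small positive power of $w_j^{-p_j'}\in A_{mp_j'}$. So $u_j^{r_j}\in A_{r_j}$, and $\vec u\in A_{\vec r}$ by H\"older's inequality. By (W3), $\epsilon_N(\vec q,\vec 1)\to0$. Choose $\epsilon_N\to0$ with $\epsilon_N(\vec q,\vec1)<\epsilon_N<1$ for large $N$.

Let $\vec v\in A_{\vec q}$. The reverse H\"older inequalities give $r>1$ such that $(v_1^r,\dots,v_m^r)\in A_{\vec q}$. Then (W3) yields $\epsilon_N(\vec q,\vec v)\le C\epsilon_N^{1-1/r}$, where $r$ and $C$ depend only on $[\vec v]_{A_{\vec q}}$. Hence the family of all tuples
\[
\big(\log(1/\epsilon_N)\,O_NT(\vec f\,),\,|f_1|,\dots,|f_m|\big),\qquad N\text{ large},
\]
satisfies the hypothesis of (W2). For every admissible pair, including those with some $p_j=\infty$, we conclude that $\epsilon_N(\vec p,\vec w)\lesssim1/\log(1/\epsilon_N)\to0$. \qed

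\subsection{Proof of Theorem \ref{thm:main}}
In \eqref{rep}, let $\Pi_j$ be the sum of the terms with paraproduct labels $\alpha=(j,\eta)$ and $\beta=(j,\eta')$. Put $\Lambda'=\Lambda-\sum_j\Pi_j$. These forms depend on the grid. Call such a form \emph{approximable} if for every $\epsilon>0$ there are a constant $C$ and a bounded set $B$ with the following property. In every grid, the form is within $\epsilon$ in norm of a sum of at most $C$ products $\prod_s\langle f_s,g_s\rangle$ with $|g_s|\le C\one_B$.

The number of rectangles of a grid that lie in $\RR(N)$ is bounded in terms of $N$. So a term $\Xi_c^{\alpha,\beta}$ of \eqref{rep} is approximable if $\|\Xi^{\alpha,\beta}_{c^{[N]}}\|\to0$ uniformly in the grid. By Lemma \ref{lem:model}, $\Pi_j$ is approximable if $b_{j,j}\in\CMO$. By Theorem \ref{thm:rep} and Lemmas \ref{lem:model} and \ref{lem:tail},
\begin{equation}\label{approx}
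\begin{gathered}
\Lambda'\text{ is approximable if $\tau_0$ vanishes at infinity}\\
\text{and the mixed symbols belong to }\CMO_\otimes.
\end{gathered}
\end{equation}
Next, expand $|R|^{-1}\langle b_{j_1,j_2},a^1\otimes a^2\rangle$ in the series of Lemma \ref{lem:atom}. Each term is at most $C\tau(\lambda R)$, with $C,\lambda$ depending on $\nu,\mu$. By dominated convergence,
\begin{equation}\label{tauCMO}
\text{all symbols belong to $\CMO_\otimes$ if $\tau$ vanishes at infinity.}
\end{equation}

The implication (c)$\Rightarrow$(d) follows from \eqref{tauCMO}. Under (d), the form $\Lambda$ is approximable. So $T\colon L^q\times\dots\times L^q\to L^{q'}$ is a norm limit of operators of finite rank, and Theorem \ref{thm:ext} gives (a). The implication (a)$\Rightarrow$(b) is trivial.

Assume (b). By Theorem \ref{thm:ext}, $T$ is compact from $L^q\times\dots\times L^q$ to $L^{q'}$. Cover the image of the unit balls by finitely many $\epsilon$-balls with bounded, compactly supported centers. We obtain a constant $C_\epsilon$ and a cube $B=B^1\times B^2$ such that
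\begin{equation}\label{tight}
|\Lambda(f_0,\dots,f_m)|\le\big(\epsilon\|f_0\|_q+C_\epsilon\|f_0\one_B\|_1\big)\prod_{s\ge1}\|f_s\|_q.
\end{equation}
Hence
\[
\tau(I\times J)\le\epsilon+C_\epsilon\frac{|I\cap B^1|}{|I|^{1/q}}\cdot\frac{|J\cap B^2|}{|J|^{1/q}}.
\]
Each fraction is bounded, and tends to zero as its cube becomes small, large or remote. So $\tau$ vanishes at infinity. By \eqref{tauCMO} and \eqref{approx}, $\Lambda'$ is approximable. It follows that \eqref{tight} holds with $\sum_j\Pi_j$ in place of $\Lambda$, for every $\epsilon$, with new $C_\epsilon$ and $B$ that do not depend on the grid.

Fix $j,\eta,\eta'$ and let $c=c^{\eta,\eta'}(b_{j,j})$. Let $\mathcal E$ be a finite family of dyadic rectangles outside $\RR(N)$, with union $\Omega$. To prove that $b_{j,j}\in\CMO$, we must show that
\begin{equation}\label{goal}
\sum_{R\in\mathcal E}|c_R|^2|R|\lesssim\epsilon|\Omega|
\end{equation}
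once $N$ is large in terms of $\epsilon$. We split $\mathcal E$ into six subfamilies and use the symmetry of the parameters. We may then assume that one of the following holds for all $I\times J\in\mathcal E$:
\[
\text{(1) }\operatorname{dist}(I,0)>2^N;\qquad\text{(2) }\ell(I)<2^{-N};\qquad\text{(3) }\ell(I)>2^N.
\]
In case (2), sort the cubes $I$ by their ancestors of side $2^{-N}$. Both sides of \eqref{goal} are additive under this sorting, so we may assume that there is only one ancestor.

Take $f_j=\sum_{R\in\mathcal E}\overline{c_R}h_R$, and $f_s=\one_\Omega$ for $s\ne j$. By \eqref{JN}, all these functions have $L^q$ norm $O(|\Omega|^{1/q})$. The value $\Pi_j(f_0,\dots,f_m)$ is the left side of \eqref{goal}. For $s\ne j$, each term of $\Pi_s$ contains $\langle f_j\rangle_R$ and a Haar coefficient of $\one_\Omega$ at $R$. If $\langle f_j\rangle_R\ne0$, then $R$ lies in a member of $\mathcal E$, and that Haar coefficient is zero. Thus $\Pi_s(f_0,\dots,f_m)=0$.

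For large $N$ we have $\|f_0\one_B\|_1\le C_B2^{-N/q}\|f_0\|_q$. Indeed, in case (1), $f_0$ vanishes on $B$. In case (2), its support meets $B$ in measure at most $C_B2^{-Nn_1}$. In case (3), $f_0(\cdot,x_2)$ is constant on dyadic cubes of side $2^N$, so $\|f_0\one_B\|_q^q\le C_B2^{-Nn_1}\|f_0\|_q^q$. Therefore \eqref{tight} for $\sum_j\Pi_j$ gives \eqref{goal}. This proves (c). \qed

\subsection{Proof of Corollary \ref{cor:adj}}
Condition (c) is invariant under permutations of the slots, which gives the first assertion. All the operators $T_{1,2}^{j_1*,j_2*}$ have the same $\tau_0$ and the same set of symbols. If $\tau_0$ vanishes at infinity and (H5) holds, then each of them satisfies (d), because $\CMO\subset\CMO_\otimes$. Conversely, if $T_{1,2}^{j_1*,j_2*}$ is compact, then (c) for this operator shows that $\tau_0$ vanishes at infinity and that $b_{j_1,j_2}\in\CMO$. \qed

\appendix
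\section{Three examples}\label{sec:ex}

We prove Theorem \ref{thm:ex}. Fix $\phi\in C_c^1(0,1)$ with $\int\phi=1$. Let $\psi$ be a member of a real, compactly supported $C^1$ orthonormal wavelet basis, chosen with support in $(0,1)$. For a standard dyadic interval $I$, let $\phi_I$ and $\psi_I$ be the affine copies of $\phi$ and $\psi$ on $I$, with the same heights. Then $\int\psi=0$, and the functions $|I|^{-1/2}\psi_I$ are orthonormal.

For $N\ge2$, let $P_N=[N,N+1)$. Define $\Lambda=\sum_N\Lambda_N$, where
\[
\Lambda_N(f,g)=\sum_{k,l=1}^N\ \sum_{\substack{I,J\subset P_N\\|I|=2^{-k},\ |J|=2^{-l}}}\frac{c_{I,l}}{|I||J|}\langle f,\psi_I\otimes\phi_J\rangle\langle g,\phi_I\otimes\psi_J\rangle.
\]
The coefficients in the three cases are
\[
\text{(i) }c_{I,l}=\frac{\one_{\{k=l\}}}{\sqrt N},\qquad\text{(ii) }c_{I,l}=\frac1N,\qquad\text{(iii) }c_{I,l}=\frac{r_l(I)\,\one_{\{l<k\}}}{(k-l)\log N}.
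\]
Here $r_l$ is the Rademacher function that alternates between $\pm1$ on the intervals of length $2^{-l}$. Put $\gamma_{kl}=|c_{I,l}|$ and $\psi^k=\sum_{I\subset P_N,\,|I|=2^{-k}}\psi_I$. Both depend on $N$.

\subsection{Norms}
Let $W_k^i$ be the orthogonal projection, in the $i$th variable, onto the span of the $\psi_I$ with $|I|=2^{-k}$. By Cauchy--Schwarz, the $(k,l)$ block of $\Lambda_N$ is $O(\gamma_{kl}\|W_k^1f\|_2\|W_l^2g\|_2)$. So $\|\Lambda_N\|\lesssim\|\gamma\|_{\op}$, which is $N^{-1/2}$ in (i) and $O(1)$ in (ii) and (iii). The forms $\Lambda_N$ have finite rank and live on disjoint squares. Hence $T$ is bounded on $L^2$, and it is compact exactly when $\|\Lambda_N\|\to0$.

So $T$ is compact in (i). In the other two cases take $f=\sum_k\psi^k\otimes\one_{P_N}$. Take $g=\sum_l\one_{P_N}\otimes\psi^l$ in (ii), and $g=\sum_l(r_l\one_{P_N})\otimes\psi^l$ in (iii). Then $\|f\|_2=\|g\|_2=\sqrt N$ and $\Lambda_N(f,g)=\sum_{k,l}\gamma_{kl}\gtrsim N$. So $T$ is not compact in (ii) and (iii).

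\subsection{Kernels}
A sum $\sum_I\lambda_I|I|^{-1}\psi_I(x)\phi_I(y)$, with scalar or vector coefficients, is a standard kernel of norm $O(\sup_I\|\lambda_I\|)$. Applying this twice gives the full kernel estimates. For $f=f^1\otimes f^2$ and $g=g^1\otimes g^2$, put
\[
x_I=|I|^{-1}\langle f^1,\psi_I\rangle\langle g^1,\phi_I\rangle,\qquad y_J=|J|^{-1}\langle f^2,\phi_J\rangle\langle g^2,\psi_J\rangle.
\]
Let $X_k=\sum|x_I|$ and $Y_l=\sum|y_J|$, with sums over the subintervals of $P_N$ of generations $k$ and $l$. Cauchy--Schwarz and Bessel's inequality give
\begin{equation}\label{XY}
\|X\|_{\ell^2}\lesssim\|f^1\|_{L^2(P_N)}\|g^1\|_{L^2(P_N)},\qquad\|Y\|_{\ell^2}\lesssim\|f^2\|_{L^2(P_N)}\|g^2\|_{L^2(P_N)}.
\end{equation}
The partial kernels have coefficients bounded by $\sum_l\gamma_{kl}Y_l$ and $\sum_k\gamma_{kl}X_k$. The rows and columns of $\gamma$ are bounded in $\ell^2$, so \eqref{XY} gives the partial kernel estimates. Thus $T$ is a singular integral operator in all three cases.

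\subsection{Symbols}
Since $\int\psi=0$, the only nonzero symbol is $b=b_{0,1}$. In (i) and (ii), $b=\sum_N\sum_{k,l}\gamma_{kl}\psi^k\otimes\psi^l$, with $\sum_{k,l}\gamma_{kl}^2=1$ for each $N$. For an interval $I'$ of length $2^{-k'}$ in any grid, smoothness and cancellation give $|I'|^{-1}|\langle\psi^k,h_{I'}\rangle|\lesssim2^{-|k-k'|}$. This pairing vanishes unless $P_N$ contains one of the three jumps of $h_{I'}$.

Fix $x$, and consider the rectangles $R'\ni x$ of generation $(k',l')$. For $k'\ge0$, only the indices $N$ with $|N-x_1|\le2$ contribute, and Young's inequality bounds the $\ell^2$ norm of the coefficients $c(b)_{R'}$ by a constant. For each $k'<0$, at most three indices $N$ contribute, and the $\ell^2$ norm in $l'$ is $O(2^{k'})$. Hence $\sum_{R'\ni x}|c(b)_{R'}|^2\lesssim1$, and $b\in\BMO$. Together with $L^2$ boundedness, this makes $T$ a Calder\'on--Zygmund operator in (i) and (ii).

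On $P_N\times P_N$, the function $b$ has $L^2$ norm one and mean zero in each variable. These squares tend to infinity, so $b\notin\CMO$. By Theorem \ref{thm:main}, the partial adjoint of the operator in (i) is not compact. It has the same $\tau$ as the compact operator $T$. This proves (i).

\subsection{Testing conditions}
The form $\sum_{N\le N_0}\Lambda_N$ has finite rank, so its $\tau$ vanishes at infinity, as shown after \eqref{tight}. It remains to estimate the tail $N>N_0$ on test functions for an arbitrary rectangle $R=I_0\times J_0$.

In (ii) we may assume, by symmetry, that $f^2$ and $g^2$ are indicators of subintervals of $J_0$. Then $y_J\ne0$ for at most two intervals of each generation, and $|y_J|\lesssim\min\{|J|,|J_0|^2/|J|\}$. So $\sum_J|y_J|\lesssim|J_0|$, where the sum runs over all dyadic intervals. By \eqref{XY},
\[
\sum_{N>N_0}|\Lambda_N(f,g)|\le\sum_{N>N_0}N^{-1/2}\|X\|_{\ell^2}\|Y\|_{\ell^1}\lesssim N_0^{-1/2}|R|.
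\]
Thus $\tau_0$ vanishes at infinity, which proves (ii).

In (iii), let $z_l$ be the sum of the $y_J$ with $J\subset P_N$ of generation $l$, so that $|z_l|\le Y_l$. Then
\[
\Lambda_N(f,g)=\frac1{\log N}\sum_I\beta_Ix_I,\qquad\beta_I=\sum_{l<k}\frac{r_l(I)z_l}{k-l}\quad(|I|=2^{-k}).
\]
Let $I'\subset P_N$ be dyadic of generation $k'$. On $I'$, the functions $r_l$ with $l\le k'$ are constant, while the others are orthogonal and have mean zero. Therefore
\[
\frac1{|I'|}\sum_{I\subset I'}|\beta_I|^2|I|\le\sum_{k\ge k'}\bigg(\Big|\sum_{l\le k',\,l\ne k}\frac{r_l(I')z_l}{k-l}\Big|^2+\sum_{k'<l<k}\frac{|z_l|^2}{(k-l)^2}\bigg)\lesssim\|Y\|_{\ell^2}^2,
\]
by Hilbert's inequality. The Carleson embedding theorem, Bessel's inequality and \eqref{XY} now give
\[
|\Lambda_N(f,g)|\lesssim\frac1{\log N}\prod_{i=1}^2\|f^i\|_{L^2(P_N)}\|g^i\|_{L^2(P_N)}.
\]
So the tail is $O(|R|/\log N_0)$, and $\tau$ vanishes at infinity. This proves (iii). \qed

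\end{document}
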